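\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{trace}}

\title{Matrix Completion Is a Strict Saddle Problem\\ at Every Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a smooth objective for completing an $n\times n$ matrix of rank $r$ and coherence $\mu$, in factors with $r$ columns, that has no spurious local minima once $O(\mu r^{3/2}n\log^4 n)$ random entries are observed. Nothing is assumed about the singular values. The best previous landscape guarantee needs order $\max\{\mu rn\log n,\ \mu^2r^2\kappa^2 n\}$ entries, where $\kappa$ is the condition number. Our objective satisfies a strict saddle property whose only parameter is the number of columns. It follows that a line-search method converges linearly from every starting point, at a rate that does not depend on $\kappa$.
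\end{abstract}

\section{Introduction.}

Low-rank models are usually fitted by running a descent method on a nonconvex function of the factors. The standard explanation of why this succeeds is the strict saddle property: away from the solutions, the gradient is large or the Hessian has a significantly negative eigenvalue. O'Neill and Wright \cite{OW} used this property to obtain a line-search method that starts anywhere and has a complexity logarithmic in the accuracy.

Their work leaves two difficulties. First, the strict saddle parameters depend on the singular values of the unknown matrix. Their method has to estimate the smallest one, and its complexity contains a negative power of it. Second, their analysis assumes restricted strong convexity. This fails for matrix completion, one of the motivating applications, since a rank-one matrix supported on an unobserved entry does not affect the loss. Landscape theorems designed for completion exist \cite{GLM,GJZ,CL,CLM}, but there the spectrum enters the sample size as well. For an $n\times n$ matrix, they say nothing once $\kappa$ exceeds $\sqrt n$.

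In this paper we remove the spectrum from both the sample size and the strict saddle parameters. Let $M\in\R^{n_1\times n_2}$ have rank $r$, and let each entry be observed independently with probability $p$. For a width $k\ge r$, write
\[
W=\begin{bmatrix}U\\V\end{bmatrix}\in\R^{n\times k},\qquad n=n_1+n_2 .
\]
We minimize
\begin{equation}\label{eq:G}
G(W):=\frac1{2p}\|P_\Omega(UV^\top-M)\|_F^2+\frac18\|U^\top U-V^\top V\|_F^2+\lambda R(W),
\end{equation}
where $P_\Omega$ retains the observed entries. The first two terms are the usual ones. The new regularizer $R$ measures the coherence of $W$ at all spectral scales together, and needs no information about the singular values of $M$.

Suppose that $M$ has coherence $\mu$ and that
\[
p\ge C\,\frac{\mu r\sqrt k\,\log^4n}{\min\{n_1,n_2\}} .
\]
We prove that the following hold with high probability.
\begin{enumerate}
\item Every second-order critical point of $G$ satisfies $UV^\top=M$. In a norm computed from the current point, the strict saddle parameter is $c/\sqrt k$ (Theorem~\ref{thm:main}).
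\item If the observations carry arbitrary noise $\Xi$, then every second-order critical point has error at most $C\sqrt k\,\|P_\Omega\Xi\|/p$ (Corollary~\ref{cor:noise}).
\item A backtracking method reaches error $\epsilon$ from any start in $\mathrm{poly}(n)\log(1/\epsilon)$ iterations, for every $\kappa$ (Theorem~\ref{thm:wcc}).
\end{enumerate}
To our knowledge, this is the first landscape guarantee for matrix completion at the exact rank whose sample size is independent of $\kappa$. It also lowers the exponent of $r$ in \cite{CL,CLM} from $2$ to $3/2$. It does not reach the information-theoretic sample size, which is linear in $r$.

\paragraph{Notation and Background.}
We write $Z_i$ for the $i$th row of $Z$, $\|Z\|$ for the spectral norm, and $\ip AB=\tr(A^\top B)$. As in \cite{OW}, $\hat Z=JZ$ with $J=\operatorname{diag}(I_{n_1},-I_{n_2})$. The Hessian is treated as a bilinear form. A point is \emph{second-order critical} if the gradient vanishes there and the Hessian is positive semidefinite. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

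\section{Related Work.}

One line of work studies the global landscape of factored matrix completion. Ge, Lee, and Ma \cite{GLM} showed that a penalty on large row norms excludes spurious local minima. Ge, Jin, and Zheng \cite{GJZ} simplified the argument and treated rectangular matrices. The best sampling rates we know are those of Chen and Li \cite{CL} for positive semidefinite matrices and of Chen, Li, and Ma \cite{CLM} for general ones. In the square case the latter requires $p\ge C\max\{\mu r\log n,\mu^2r^2\kappa^2\}/n$. The row penalty in these papers has a threshold set by the largest singular value, so it places little restriction on columns that represent the small ones. Our bound is better than theirs unless $\mu\sqrt r\,\kappa^2$ is polylogarithmic in $n$.

A second line of work avoids a polynomial dependence on $\kappa$ by recovering the spectrum in stages \cite{HW,JN}. Cai, Lu, and You \cite{CLY} recently obtained $O(\mu rn\log n\log(2\mu r\kappa))$ samples with a multiscale initialization followed by a Riemannian method. Nuclear norm minimization is now known to succeed with $O(\mu rn\log n)$ samples \cite{Har,Yan}, matching the lower bound of \cite{CT}. These results need fewer samples than ours. They concern a convex program or a specially initialized trajectory, and do not describe the critical points of a factored objective.

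A third line of work concerns algorithms for strict saddle functions \cite{OW,GR}, building on landscape results such as \cite{ZLTW}. The complexity bounds there contain the strict saddle parameters, and hence the spectrum. Under restricted strong convexity, Zhang, Fattahi, and Zhang \cite{ZFZ} handle ill conditioning with a damped preconditioner. Our local norm is a variant of theirs.

Several other ingredients have precedents. Keshavan, Montanari, and Oh \cite{KMO} penalize the leverage scores of the factors in a local analysis. Ridge leverage scores come from randomized linear algebra \cite{AM}. Our first-order test direction is that of \cite{GJZ}. Our second-order direction lies in the column space of the solution and is selected by the projector used in binary quantum hypothesis testing \cite{Hel}. McRae \cite{McR} also exploits the tangent space at the solution to weaken isometry assumptions. Our sampling lemma combines sign sketches \cite{GW,Cha} with a decomposition by magnitude in the style of Bourgain \cite{Bou} and Haviv and Regev \cite{HR}.

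\section{Robust Strict Saddle Property and Assumptions.}

Section~\ref{sec:reg} defines the regularizer. Section~\ref{sec:ass} gives the assumptions and the main theorem.

\subsection{Regularization.}\label{sec:reg}

Fix $\nu\in(0,1]$ and set $q:=12+\lceil\log n\rceil$, so that $n^{1/q}\le e$. For $\tau>0$, the \emph{ridge leverage score} of row $i$ is
\begin{equation}\label{eq:ell}
\ell_i(W,\tau):=W_i(W^\top W+\tau I)^{-1}W_i^\top=1-\tau\, e_i^\top(WW^\top+\tau I)^{-1}e_i .
\end{equation}
Roughly, it is the leverage of row $i$ among the singular directions of $W$ whose squared singular value exceeds $\tau$. Define
\begin{equation}\label{eq:R}
z_i:=\Big(\frac{\ell_i(W,\tau)}\nu-1\Big)_+,\quad s:=\sum_{i=1}^n z_i^q,\quad g:=\frac s{1+s},\quad R(W):=\int_0^\infty \tau\, g\,d\tau .
\end{equation}
The weight in \eqref{eq:G} is $\lambda:=c_0q^{-4}$, where $c_0\le1$ is an absolute constant chosen in Section~\ref{sec:assemble}.

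The function $g$ is a smoothed indicator that some score at scale $\tau$ is too large. The penalty $R$ vanishes exactly when all leverage scores of the column space of $W$ are at most $\nu$. It is homogeneous of degree four, since $\ell_i(tW,t^2\tau)=\ell_i(W,\tau)$. Lemma~\ref{lem:smooth} shows that it is three times continuously differentiable. Evaluating it requires a thin SVD of $W$ and a scalar integral.

\subsection{Assumptions and Strict Saddle Parameters.}\label{sec:ass}

\begin{assumption}\label{a:M}
The fixed matrix $M$ has rank $r$, where $1\le r\le k\le n$. In its thin SVD $M=\Phi\Sigma\Psi^\top$, every row of $\Phi$ and $\Psi$ has squared norm at most $\nu$.
\end{assumption}

\begin{assumption}\label{a:p}
Each entry belongs to $\Omega$ independently with probability $p$, where $p\ge C_0\,\nu\sqrt k\,\log^4n$.
\end{assumption}

A matrix with coherence $\mu$ satisfies Assumption~\ref{a:M} with $\nu=\mu r/\min\{n_1,n_2\}$. One can also take $\nu=p/(C_0\sqrt k\log^4n)$, the largest value allowed by Assumption~\ref{a:p}. Then no tuning parameter of $G$ depends on $M$. In all cases $\nu\ge1/n$.

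When $G(W)>0$, we measure steps from $W$ in the local norm
\begin{equation}\label{eq:norm}
\|Z\|_W^2:=\|ZW^\top\|_F^2+\|\hat W^\top Z\|_F^2+\sqrt{G(W)}\,\|Z\|_F^2 .
\end{equation}
Let $\cB(W):=\{Z:\|Z\|_W^2\le G(W)\}$. The relative slope and the relative negative curvature at $W$ are
\[
\chi_1(W):=\max_{Z\in\cB(W)}\frac{-\ip{\nabla G(W)}Z}{G(W)},\qquad
\chi_2(W):=\max_{Z\in\cB(W)}\frac{-[\nabla^2G(W)](Z,Z)}{G(W)} .
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C_0,c_1>0$ such that, under Assumptions~\ref{a:M} and \ref{a:p}, the following hold with probability at least $1-n^{-10}$.
\begin{enumerate}
\item The minimum of $G$ is zero, and $\|UV^\top-M\|_F^2\le 8G(W)$ for every $W$.
\item Every $W$ with $G(W)>0$ satisfies
\[
\max\{\chi_1(W),\chi_2(W)\}\ge c_1/\sqrt k .
\]
\end{enumerate}
In particular, every second-order critical point of $G$, and hence every local minimizer, is a global minimizer and satisfies $UV^\top=M$.
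\end{theorem}

Part 2 holds on the whole space, including points arbitrarily close to the solution set. No separate local region is needed.

\begin{corollary}\label{cor:noise}
On the event of Theorem~\ref{thm:main}, let $\Xi\in\R^{n_1\times n_2}$ be arbitrary, and let $\tilde G$ be defined by \eqref{eq:G} with $M+\Xi$ in place of $M$. Every second-order critical point of $\tilde G$ satisfies
\[
\|UV^\top-M\|_F\le C\sqrt k\;\frac{\|P_\Omega\Xi\|}p .
\]
\end{corollary}

\section{Landscape Analysis.}

We construct two directions, $D$ and $Y$, at each point $W$. Lemma~\ref{lem:pop} shows that, for the fully observed objective, either the slope along $D$ or the negative curvature along $Y$ is large. Lemmas~\ref{lem:smooth} and \ref{lem:pen} control the regularizer along these directions, and Lemmas~\ref{lem:samp} and \ref{lem:err} control the sampling error. Section~\ref{sec:assemble} combines the estimates.

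\subsection{Two Test Directions.}

Let $Q:=\frac1{\sqrt2}\left[\begin{smallmatrix}\Phi\\\Psi\end{smallmatrix}\right]$. Its columns are orthonormal, and $\|Q_i\|^2\le\nu/2$. Pad $\sqrt2\,Q\Sigma^{1/2}$ with $k-r$ zero columns. Given $W$, multiply the result on the right by an orthogonal matrix to obtain $W^*$ such that $W^\top W^*$ is symmetric positive semidefinite. An SVD shows that this is possible. Then
\[
U^*(V^*)^\top=M,\qquad (\hat W^*)^\top W^*=0,\qquad \ell_i(W^*,\tau)\le\nu/2 ,
\]
so $G(W^*)=0$. Define
\[
D:=W-W^*,\quad \Delta:=WW^\top-W^*(W^*)^\top,\quad E:=\|\Delta\|_F,\quad \beta:=\|(\hat W^*)^\top W\|_F .
\]
Let $S:=W^\top W$ and $P:=D^\top D$. Let $\Pi$ be the orthogonal projector onto the span of the eigenvectors of $P-S$ with positive eigenvalues, and set
\[
Y:=W^*\Pi .
\]
Thus $Y$ is the part of the solution on which the error exceeds the current factor.

Let $\bar f$ be the sum of the first two terms of \eqref{eq:G} when $p=1$ and all entries are observed. If $\Delta_{12}=UV^\top-M$ is the upper right block of $\Delta$, then
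\[
\|\Delta\|_F^2-4\|\Delta_{12}\|_F^2=\tr(J\Delta J\Delta)=\|U^\top U-V^\top V\|_F^2-2\beta^2 .
\]
Therefore
\begin{equation}\label{eq:fbar}
\bar f(W)=\tfrac18\|WW^\top-W^*(W^*)^\top\|_F^2+\tfrac14\|(\hat W^*)^\top W\|_F^2 .
\end{equation}
This identity holds for every rotation of $W^*$, so we may keep $W^*$ fixed when differentiating.

\begin{lemma}\label{lem:pop}
The matrices $DW^\top$, $D(W^*)^\top$, and $DD^\top$ have Frobenius norm at most $\sqrt2E$. Also $\|YW^\top\|_F\le3E$ and $\|YY^\top\|_F\le8E$. There is a number $a\ge0$ such that
\[
\ip{\nabla\bar f(W)}D=\tfrac12(a+\beta^2),\qquad [\nabla^2\bar f(W)](Y,Y)\le-\tfrac14E^2+600a .
\]
\end{lemma}

\begin{proof}
Put $N=W^\top W^*\succeq0$ and $H=W^\top D=S-N$. Then $H$ is symmetric and $(W^*)^\top D=H-P$. Let $b=\ip PN\ge0$ and $a=\|H\|_F^2+b$. Expanding gives
\begin{align*}
\ip\Delta{DW^\top+WD^\top}&=2\tr\big(SH-N(H-P)\big)=2a,\\
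\ip\Delta{DD^\top}&=\|H\|_F^2-\|H-P\|_F^2 .
\end{align*}
Since $\Delta=DW^\top+WD^\top-DD^\top$, we obtain
\begin{equation}\label{eq:E}
E^2=\|H\|_F^2+\|H-P\|_F^2+2b,\qquad \ip\Delta{DD^\top}=2a-E^2 .
\end{equation}
Hence $\|DD^\top\|_F=\|P\|_F\le\sqrt2E$. With $\theta:=\|DW^\top\|_F$, we have
\[
\theta^2=\ip PS=b+\ip PH,\qquad \|D(W^*)^\top\|_F^2=b-\ip P{H-P}.
\]
Both quantities are at most $(\frac12+\sqrt2)E^2\le2E^2$. Moreover,
\begin{equation}\label{eq:theta}
\theta^2\le a+\sqrt2E\sqrt a .
\end{equation}
The formula for $\ip{\nabla\bar f}D$ follows from \eqref{eq:fbar} and $(\hat W^*)^\top D=(\hat W^*)^\top W$.

Write $S$ and $P$ in blocks, with the first block on the range of $\Pi$. By the choice of $\Pi$, we have $P_{11}\succeq S_{11}$, $S_{22}\succeq P_{22}$, and $P_{12}=S_{12}$. It follows that
\[
\theta^2=\ip{S_{11}}{P_{11}}+\ip{S_{22}}{P_{22}}+2\|S_{12}\|_F^2 .
\]
Each term on the right is nonnegative, so
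\begin{align*}
\|W\Pi W^\top\|_F^2&=\|S_{11}\|_F^2\le\ip{S_{11}}{P_{11}}\le\theta^2,\\
\|D\Pi W^\top\|_F^2&=\ip{S_{11}}{P_{11}}\le\theta^2,\\
\|D(I-\Pi)D^\top\|_F^2&=\|P_{22}\|_F^2\le\ip{S_{22}}{P_{22}}\le\theta^2 .
\end{align*}
Substituting $Y=W\Pi-D\Pi$ gives
\[
\|YW^\top\|_F\le2\theta,\qquad \|YY^\top-DD^\top\|_F\le4\theta ,
\]
which imply the stated bounds on $Y$. Finally, $(\hat W^*)^\top Y=0$. By \eqref{eq:fbar} and \eqref{eq:E},
\begin{align*}
[\nabla^2\bar f](Y,Y)&=\tfrac14\|YW^\top+WY^\top\|_F^2+\tfrac12\ip\Delta{YY^\top}\\
&\le4\theta^2+a-\tfrac12E^2+2\theta E\le-\tfrac38E^2+12\theta^2+a .
\end{align*}
By \eqref{eq:theta}, $12\theta^2+a\le13a+17E\sqrt a\le\frac18E^2+600a$.
\end{proof}

\subsection{Properties of the Regularizer.}

\begin{lemma}\label{lem:smooth}
The function $R$ is three times continuously differentiable. For $j=1,2,3$ and every direction $Z$,
\[
\Big|\frac{d^j}{dt^j}R(W+tZ)\Big|_{t=0}\Big|\le Cq^j\nu^{-4}\|Z\|^jE^{2-j/2}.
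\]
\end{lemma}

\begin{proof}
Let $K=(WW^\top+\tau I)^{-1/2}$. By \eqref{eq:ell},
\[
\ell_i(W+tZ,\tau)=1-\tau(Ke_i)^\top(I+tX_1+t^2X_2)^{-1}Ke_i ,
\]
where $X_1=K(ZW^\top+WZ^\top)K$ and $X_2=KZZ^\top K$. We have $\|X_1\|\le2\|Z\|/\sqrt\tau$, $\|X_2\|\le\|Z\|^2/\tau$, and $\tau\|Ke_i\|^2\le1$. So the $j$th derivative of $\ell_i$ is at most $C(\|Z\|/\sqrt\tau)^j$ in absolute value.

H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_iz_i^{q-j}\le n^{j/q}s^{1-j/q}\le e^js^{1-j/q}.
\end{equation}
Thus the $j$th derivative of $s$ is at most $C(1+s)(q\|Z\|/(\nu\sqrt\tau))^j$. The $m$th derivative of $s\mapsto s/(1+s)$ has magnitude $m!/(1+s)^{m+1}$. By the chain rule, the $j$th derivative of $g$ is at most $C(q\|Z\|/(\nu\sqrt\tau))^j$.

The resolvent identity and \eqref{eq:ell} give $\ell_i(W,\tau)\le\ell_i(W^*,\tau)+E/\tau$. Hence $g$ and its first three derivatives vanish for $\tau\ge2E/\nu$. Since $\tau^{1-j/2}$ is integrable at zero for $j\le3$, dominated convergence allows differentiation under the integral in \eqref{eq:R}. Integrating over $(0,2E/\nu)$ gives the bound.
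\end{proof}

The next lemma gives sharper estimates along $D$ and $Y$. They contain no negative power of $\nu$.

\begin{lemma}\label{lem:pen}
At every $W$, the following hold.
\begin{enumerate}
\item If $\tau>2\sqrt{R(W)}$, then $\ell_i(W,\tau)\le2\nu$ for all $i$.
\item $\ip{\nabla R(W)}D\ge R(W)-Cq^4E^2$.
\item $[\nabla^2R(W)](Y,Y)\le Cq^2E\sqrt{R(W)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R(W)$. The function $g$ is nonincreasing in $\tau$, so
\[
g\le\min\{1,2R/\tau^2\}.
\]
If $\tau>2\sqrt R$, then $g<1/2$ and $s<1$, which proves Part 1. Define
\[
h:=(1+s)^{-2}\sum_iz_i^{q-2}(1+z_i)^2 .
\]
By \eqref{eq:holder} and $q\ge12$, we have $h\le C(g+g^{1-2/q})\le Cg^{5/6}$. Integrating the bound on $g$ gives
\begin{equation}\label{eq:int}
\int_0^\infty h\,d\tau\le CR^{1/2},\qquad\int_0^\infty\sqrt\tau\,h\,d\tau\le CR^{3/4}.
\end{equation}

Only rows with $\ell_i>\nu$ contribute to the derivatives of $g$. Fix such a row, write $\ell=\ell_i=\nu(1+z_i)$, and put $x=(S+\tau I)^{-1}W_i^\top$. Then
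\[
\ell=W_ix=\|Wx\|^2+\tau\|x\|^2,\qquad\text{so}\qquad\|Wx\|\le\sqrt\ell,\quad\|x\|\le\sqrt{\ell/\tau}.
\]
The first two derivatives of $\ell$ along a direction $Z$ are
\begin{align}
\ell'[Z]&=2Z_ix-2\ip{Wx}{Zx},\label{eq:l1}\\
\ell''[Z]&=2\big\|(S+\tau I)^{-1/2}(Z_i^\top-W^\top Zx-Z^\top Wx)\big\|^2-2\|Zx\|^2.\label{eq:l2}
\end{align}
Every vector $v$ in the range of $Q$ satisfies $|v_i|\le\sqrt\nu\|v\|\le\sqrt\ell\|v\|$.

For Part 2, let $\alpha=\|Wx\|$ and $d=\|Dx\|$. Then $W_i^*x\le\sqrt\ell(\alpha+d)$ and $\ip{Wx}{W^*x}\ge\alpha^2-\alpha d$. Also $\ell'[W]=2(\ell-\alpha^2)$. Using $2\sqrt\ell\,\alpha\le\ell+\alpha^2$ in \eqref{eq:l1}, we get
\[
\ell'[W^*]\le\ell-\alpha^2+4\sqrt\ell\,d\le\tfrac12\ell'[W]+4\ell\|D\|/\sqrt\tau .
\]
The weights $w_i=\partial g/\partial\ell_i=qz_i^{q-1}/(\nu(1+s)^2)$ are nonnegative and satisfy $\sum_iw_i\ell_i\le qh$. Multiply the last display by $\tau w_i$, sum over $i$, and integrate. By \eqref{eq:int},
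\[
\ip{\nabla R}{W^*}\le\tfrac12\ip{\nabla R}W+Cq\|D\|R^{3/4}.
\]
Homogeneity gives $\ip{\nabla R}W=4R$. By Young's inequality,
\[
\ip{\nabla R}D\ge2R-Cq\|D\|R^{3/4}\ge R-Cq^4\|D\|^4 .
\]
Lemma~\ref{lem:pop} gives $\|D\|^4\le2E^2$, which proves Part 2.

For Part 3, the columns of $Y$ lie in the range of $Q$, so $\|Y_i\|\le\sqrt\ell\|Y\|$. After multiplication by $(S+\tau I)^{-1/2}$, each of the three vectors in \eqref{eq:l2} has norm at most $\|Y\|\sqrt{\ell/\tau}$. Thus
\[
|\ell'[Y]|\le4\ell\|Y\|/\sqrt\tau,\qquad\ell''[Y]\le18\ell\|Y\|^2/\tau .
\]
Since $s/(1+s)$ is concave, the second derivative of $g$ along $Y$ is at most
\[
\frac1{(1+s)^2}\sum_i\Big(q^2z_i^{q-2}\frac{\ell_i'[Y]^2}{\nu^2}+qz_i^{q-1}\frac{\ell_i''[Y]}\nu\Big)\le34q^2h\,\frac{\|Y\|^2}\tau .
\]
Multiply by $\tau$ and integrate, using \eqref{eq:int} and $\|Y\|^2\le8E$.
\end{proof}

\subsection{The Sampling Error.}

Let $\xi_{ij}$ be the indicator that $(i,j)\in\Omega$. For $n\times n$ matrices $Z$ and $Z'$, define
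\[
\cD(Z,Z'):=\sum_{i\le n_1,\ j\le n_2}\Big(\frac{\xi_{ij}}p-1\Big)Z_{i,n_1+j}Z'_{i,n_1+j}.
\]
Then
\begin{equation}\label{eq:split}
G=\bar f+\lambda R+\cE,\qquad\text{where }\ \cE(W):=\tfrac12\cD(\Delta,\Delta).
\end{equation}
The following lemma is the only probabilistic step. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:samp}
For each $\delta\in(0,1)$, there is a constant $C_\delta$ such that the following holds with probability at least $1-n^{-10}$. Let $A\in\R^{n\times r}$ and $B,F\in\R^{n\times k}$ be any matrices for which $BF^\top$ is symmetric and $\max_i\|F_i\|\le3\sqrt\nu$. Then $Z=QA^\top+AQ^\top+BF^\top$ satisfies
\[
|\cD(Z,Z)|\le\delta\|Z\|_F^2+C_\delta\frac{\nu\log^2n}p\big(\|A\|_F^2+\|B\|_F^2\big).
\]
\end{lemma}

The rows of $A$ and $B$ are unrestricted. What prevents $BF^\top$ from concentrating on a single row is its symmetry, which lets us bound each entry using the smaller of two rows of $B$.

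\begin{lemma}\label{lem:err}
Given $\varepsilon>0$ and $c_0\in(0,1]$, there is a value of $C_0$ for which, with probability at least $1-n^{-10}$, every $W$ satisfies
\[
|\cE(W)|+|\ip{\nabla\cE(W)}D|+|[\nabla^2\cE(W)](Y,Y)|\le\varepsilon\big(E^2+\lambda R(W)\big).
\]
\end{lemma}

\begin{proof}
If $E=0$, then $D=Y=0$ and there is nothing to prove. Otherwise, set
\[
Z_0=\Delta,\quad Z_1=DW^\top+WD^\top,\quad Z_2=YW^\top+WY^\top,\quad Z_3=YY^\top .
\]
Differentiating $\cE$ gives
\[
\ip{\nabla\cE}D=\cD(Z_0,Z_1),\qquad[\nabla^2\cE](Y,Y)=\cD(Z_2,Z_2)+2\cD(Z_0,Z_3).
\]
By polarization, it suffices to bound $\cD(Z,Z)$ for $Z=Z_i\pm Z_j$.

The columns of $W^*$ and $Y$ lie in the range of $Q$, and $W=W^*+D$. So by Lemma~\ref{lem:pop}, each such $Z$ has the form
\[
Z=QA^\top+AQ^\top+yDD^\top,\qquad|y|\le4,\quad\|A\|_F+\|Z\|_F\le CE .
\]
To factor $DD^\top$, let
\[
\tau=E+2\sqrt R,\quad T=W^\top W+(W^*)^\top W^*+\tau I,\quad B=yDT^{1/2},\quad F=DT^{-1/2}.
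\]
Then $BF^\top=yDD^\top$ is symmetric. By Part 1 of Lemma~\ref{lem:pen},
\[
\|F_i\|\le\ell_i(W,\tau)^{1/2}+\ell_i(W^*,\tau)^{1/2}\le3\sqrt\nu .
\]
Since $\|D\|_F^2\le\sqrt k\|DD^\top\|_F\le\sqrt{2k}\,E$ and $\lambda\le1$, we also have
\[
\|B\|_F^2=y^2\big(\|DW^\top\|_F^2+\|D(W^*)^\top\|_F^2+\tau\|D\|_F^2\big)\le C\sqrt{k/\lambda}\,(E^2+\lambda R).
\]
Lemma~\ref{lem:samp} now yields
\[
|\cD(Z,Z)|\le C\Big(\delta+C_\delta\frac{\nu\sqrt k\log^2n}{p\sqrt\lambda}\Big)(E^2+\lambda R).
\]
We have $\lambda^{-1/2}\le Cc_0^{-1/2}\log^2n$. Under Assumption~\ref{a:p}, the coefficient is therefore as small as required if we first choose $\delta$ small and then $C_0$ large.
\end{proof}

\subsection{Proof of the Strict Saddle Property.}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\varepsilon=1/(16\cdot1201)$. Since $\lambda q^4=c_0$, Lemma~\ref{lem:pen} gives
\[
\lambda\ip{\nabla R}D\ge\lambda R-Cc_0E^2,\qquad\lambda[\nabla^2R](Y,Y)\le C\sqrt{c_0}\,E\sqrt{\lambda R}.
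\]
Choose $c_0$ so that $Cc_0E^2$ and $C\sqrt{c_0}E\sqrt{\lambda R}$ are both at most $\varepsilon(E^2+\lambda R)$. Then choose $C_0$ from Lemma~\ref{lem:err}, and work on the event of that lemma.

By \eqref{eq:fbar} and \eqref{eq:split},
\begin{equation}\label{eq:equiv}
\tfrac1{16}(E^2+\beta^2+\lambda R)\le G(W)\le2(E^2+\beta^2+\lambda R).
\end{equation}
Since $\|UV^\top-M\|_F^2\le E^2/2$ and $G(W^*)=0$, Part 1 follows.

Adding the estimates for the three terms in \eqref{eq:split}, we obtain
\begin{align*}
\ip{\nabla G}D&\ge\tfrac12(a+\beta^2)+\lambda R-2\varepsilon(E^2+\lambda R),\\
[\nabla^2G](Y,Y)&\le-\tfrac14E^2+600a+2\varepsilon(E^2+\lambda R).
\end{align*}
Multiply the first inequality by $1200$ and subtract the second. The terms in $a$ cancel, and \eqref{eq:equiv} gives
\begin{equation}\label{eq:key}
1200\ip{\nabla G(W)}D-[\nabla^2G(W)](Y,Y)\ge\tfrac18(E^2+\beta^2+\lambda R)\ge\tfrac1{16}G(W).
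\end{equation}

It remains to bound the local norms of $D$ and $Y$. We have
\[
\|\hat W^\top D\|_F\le\beta+\|\hat D^\top D\|_F\le\beta+\|DD^\top\|_F,\qquad\|\hat W^\top Y\|_F\le\|\hat W^\top W^*\|_F=\beta .
\]
Lemma~\ref{lem:pop} bounds $\|DW^\top\|_F$, $\|DD^\top\|_F$, and $\|YW^\top\|_F$ by $CE$. It also gives $\|D\|_F^2+\|Y\|_F^2\le C\sqrt kE$. By \eqref{eq:equiv}, both $\|D\|_W^2$ and $\|Y\|_W^2$ are at most $C\sqrt k\,G(W)$. Dividing \eqref{eq:key} by $G(W)$ therefore gives
\[
\tfrac1{16}\le Ck^{1/4}\chi_1(W)+Ck^{1/2}\chi_2(W),
\]
which proves Part 2. At a second-order critical point with $G(W)>0$ we would have $\chi_1=\chi_2=0$, so no such point exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Let $\Gamma=P_\Omega\Xi/p$. Up to an additive constant, $\tilde G(W)=G(W)-\ip\Gamma{UV^\top}$. At a second-order critical point of $\tilde G$, the left side of \eqref{eq:key} is at most
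\[
1200\ip\Gamma{(Z_1)_{12}}-2\ip\Gamma{(Z_3)_{12}},
\]
where $Z_1$ and $Z_3$ are as in Lemma~\ref{lem:err}. These two blocks have rank at most $2k$ and Frobenius norm at most $CE$. Hence \eqref{eq:key} gives $E^2\le C\sqrt k\|\Gamma\|E$.
\end{proof}

When $k=r$, \eqref{eq:key} also gives a Euclidean strict saddle property. In this case
\[
2\sigma_r(M)\|D\|_F^2\le\|D(W^*)^\top\|_F^2\le32G(W).
\]
Also $\|Y\|_F\le2\|D\|_F$, because $S_{11}\preceq P_{11}$. So every $W$ satisfies
\[
\|\nabla G(W)\|_F^2\ge c\,\sigma_r(M)\,G(W)\qquad\text{or}\qquad\lambda_{\min}(\nabla^2G(W))\le-c\,\sigma_r(M).
\]

\section{The Algorithm.}

Theorem~\ref{thm:main} leaves no spectral quantity to estimate, so one rule can be used at every iteration. Algorithm~\ref{alg} compares $\chi_1$ with $\chi_2$ and backtracks along the direction that attains the larger one. Choosing between gradient and curvature steps in this way follows Curtis and Robinson \cite{CR}.

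\begin{algorithm}[ht]
\caption{Line-Search Algorithm in the Local Norm}\label{alg}
\begin{algorithmic}
\STATE \emph{Inputs:} starting point $W=W^0$; tolerance $\epsilon>0$;
\WHILE{$8G(W)>\epsilon^2$}
\STATE Compute $\chi_1=\chi_1(W)$ and $\chi_2=\chi_2(W)$;
\IF{$\chi_1\ge\chi_2$}
\STATE Take $Z\in\cB(W)$ with $\ip{\nabla G(W)}Z=-\chi_1G(W)$;
\STATE Find the largest $t\in\{1,\frac12,\frac14,\dots\}$ with $G(W+tZ)\le(1-\chi_1t/2)G(W)$;
\ELSE
\STATE Take $Z\in\cB(W)$ with $[\nabla^2G(W)](Z,Z)=-\chi_2G(W)$ and $\ip{\nabla G(W)}Z\le0$;
\STATE Find the largest $t\in\{1,\frac12,\frac14,\dots\}$ with $G(W+tZ)\le(1-\chi_2t^2/4)G(W)$;
\ENDIF
\STATE $W\leftarrow W+tZ$;
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The norm \eqref{eq:norm} is induced by the operator
\[
Z\mapsto ZW^\top W+\hat W\hat W^\top Z+\sqrt{G(W)}\,Z .
\]
A thin SVD of $\hat W$ diagonalizes this operator, so its inverse can be applied in $O(nk^2)$ operations. The first direction is thus a preconditioned gradient. The second is an extreme eigenvector of the preconditioned Hessian.

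\section{Complexity Analysis.}

We count iterations and assume exact evaluations of $G$, its derivatives, and the two directions. We first show that $G$ is smooth in the local norm, with a constant that depends only on $n$.

\begin{lemma}\label{lem:rel}
On the event of Theorem~\ref{thm:main}, suppose that $G(W)>0$ and $Z\in\cB(W)$. Let $\phi(t)=G(W+tZ)/G(W)$. Then $|\phi''|$ and $|\phi'''|$ are at most $L:=Cn^4$ on $[0,1]$.
\end{lemma}

\begin{proof}
Put $\gamma=G(W)$. By \eqref{eq:norm}, each of $\|ZW^\top\|_F$, $\|\hat W^\top Z\|_F$, and $\|Z\|_F^2$ is at most $\sqrt\gamma$. Along $W+tZ$, the first two terms of \eqref{eq:G} equal $\frac12\|v_0+tv_1+t^2v_2\|^2$ for some vectors with
\[
\|v_0\|\le\sqrt{2\gamma},\qquad\|v_1\|+\|v_2\|\le C\sqrt{\gamma/p}.
\]
Their second and third derivatives are therefore at most $C\gamma/p\le Cn\gamma$.

By \eqref{eq:equiv}, the value of $E$ at $W+tZ$ is at most $4\sqrt\gamma+2\|ZW^\top\|_F+\|Z\|_F^2\le7\sqrt\gamma$. Apply Lemma~\ref{lem:smooth} at that point, and use $\lambda q^3\le1$ and $\nu\ge1/n$. The second and third derivatives of $\lambda R$ are then at most $Cn^4\gamma$.
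\end{proof}

\begin{theorem}\label{thm:wcc}
On the event of Theorem~\ref{thm:main}, Algorithm~\ref{alg} terminates from every $W^0$ at a point with $\|UV^\top-M\|_F\le\epsilon$. It takes at most
\[
1+Ck^{3/2}n^8\,\big[\log\big(8G(W^0)/\epsilon^2\big)\big]_+
\]
iterations, and each line search uses $O(\log n)$ evaluations of $G$.
\end{theorem}

\begin{proof}
Let $\omega=c_1/\sqrt k$. We may assume that $\omega\le1\le L$. By Theorem~\ref{thm:main}, the larger of $\chi_1$ and $\chi_2$ is at least $\omega$.

For a gradient step, Lemma~\ref{lem:rel} gives $\phi(t)\le1-\chi_1t+Lt^2/2$. The test holds for all $t\le\min\{1,\chi_1/L\}$, so the accepted step is at least $\omega/(2L)$. The relative decrease in $G$ is at least $\omega^2/(4L)$.

For a curvature step, $\phi(t)\le1-\chi_2t^2/2+Lt^3/6$. The test holds for all $t\le\min\{1,3\chi_2/(2L)\}$, so the accepted step is at least $3\omega/(4L)$. The relative decrease is at least $\omega^3/(8L^2)$.

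In both cases there are $O(\log(2L/\omega))=O(\log n)$ trials, and $G$ is multiplied by at most $1-\omega^3/(8L^2)$. This gives the iteration bound. The error bound follows from Part 1 of Theorem~\ref{thm:main}.
\end{proof}

For the start $W^0=0$, \eqref{eq:equiv} gives $G(W^0)\le8\|M\|_F^2$. The number of iterations needed for a given relative error then has no dependence on the singular values. The polynomial in $n$ is crude, and we do not claim that the method is as fast as those of \cite{CLY}.

\section{Conclusion.}

Penalizing ridge leverage scores at all scales makes matrix completion a strict saddle problem for every incoherent matrix, however ill conditioned. The sample size, the tuning, and the convergence rate of a line-search method can all be made independent of the spectrum.

The main remaining question is whether a factored objective with $r$ columns can have these properties with $\mu rn\,\mathrm{polylog}(n)$ samples. In our proof, the extra factor $\sqrt k$ in the sample size comes only from the inequality $\|D\|_F^2\le\sqrt k\|DD^\top\|_F$ in Lemma~\ref{lem:err}. We do not know whether it can be avoided.

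\appendix
\section{Proof of Lemma~\ref{lem:samp}}\label{app}

The claim is homogeneous in $(A,B)$, so we may assume that $\|A\|_F^2+\|B\|_F^2=1$. Put $u_i=Q_i/(3\sqrt\nu)$ and $f_i=F_i/(3\sqrt\nu)$. These vectors have norm at most one. The matrix $X=Z/(9\sqrt\nu)$ has entries
\[
X_{ij}=\tfrac13\big(\ip{u_i}{A_j}+\ip{A_i}{u_j}+\ip{B_i}{f_j}\big)\in[-1,1],
\]
where $\ip{B_i}{f_j}=\ip{B_j}{f_i}$. Let $\mathcal X$ be the set of all such matrices. It does not depend on $\Omega$. We must show that, with the stated probability,
\begin{equation}\label{eq:goal}
|\cD(X,X)|\le\delta\|X\|_F^2+C_\delta\frac{\log^2n}p\qquad\text{for all }X\in\mathcal X .
\end{equation}

\paragraph{Covering numbers.}
We claim that, for $0<t\le1$, the set $\mathcal X$ has an $8t$-net in the entrywise maximum norm whose size is at most $\exp(Ct^{-2}\log(2n/t))$.

Pad all vectors with zeros to length $k$. Let $\zeta_1,\zeta_2,\dots$ be independent standard Gaussian vectors in $\R^k$, and let $m_0=\lceil C\log n\rceil$. For each $X\in\mathcal X$, fix a representation and set
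\[
m_i=\big\lfloor(\|A_i\|^2+\|B_i\|^2)^{1/2}/t\big\rfloor,\qquad\text{so that}\qquad\sum_im_i^2\le t^{-2}.
\]
The \emph{record} of $X$ consists of the vector $(m_i)$ and the following data for each $i$ with $m_i\ge1$:
\begin{itemize}
\item the norms of $A_i$, $B_i$, and $f_i$, rounded down to multiples of $t$;
\item the signs of the inner products of these three vectors with $\zeta_1,\dots,\zeta_{m_0m_i^2}$.
\end{itemize}
The number of possible records is at most
\[
(n+1)^{t^{-2}}(1+1/t)^{3t^{-2}}2^{3m_0t^{-2}}\le\exp\big(Ct^{-2}\log(2n/t)\big).
\]

We now estimate $X$ from its record, the Gaussian vectors, and the fixed vectors $u_i$. By symmetry, it suffices to estimate $\ip{B_i}{f_j}$ when $m_i\le m_j$. If $m_i=0$, the estimate zero has error at most $t$. Otherwise the record contains at least $m_0m_i^2$ signs for both $B_i$ and $f_j$.

If either vector is zero, the product of the rounded norms is zero and the estimate below is exact. Two nonzero vectors at angle $\vartheta$ give different signs with probability $\vartheta/\pi$. By Hoeffding's inequality, $\pi$ times the fraction of disagreements estimates $\vartheta$ to within $1/m_i$, except with probability at most $2\exp(-2m_0/\pi^2)\le1/(6n^2)$. Multiply the cosine of the estimated angle by the two rounded norms. The error is at most
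\[
2t+\|B_i\|/m_i\le2t+(m_i+1)t/m_i\le4t .
\]
The products $\ip{u_i}{A_j}$ are estimated in the same way, using the signs recorded for $A_j$. By a union bound, each fixed $X$ is recovered to within $4t$ with probability at least $1/2$.

Consider any finite subset of $\mathcal X$ whose elements are more than $8t$ apart. For some realization of the Gaussian vectors, at least half of its elements are recovered to within $4t$. These elements have distinct records. So the size of the subset is at most twice the number of records. A maximal such subset is the required net.

\paragraph{Concentration.}
Let $\eta=\delta/50$ and $l_0=\lceil\log_2n\rceil$. For $l=1,\dots,l_0$, define
\[
\varphi_l(v):=\min\big\{\max\{v_+^2,4^{-l}\},\,4^{1-l}\big\}-4^{-l}.
\]
The function $\varphi_l$ is nondecreasing, vanishes for $v\le2^{-l}$, takes values in $[0,3\cdot4^{-l}]$, and has Lipschitz constant $4\cdot2^{-l}$. For $|v|\le1$,
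\begin{equation}\label{eq:layers}
0\le v^2-\sum_l\varphi_l(|v|)\le4^{-l_0}\le n^{-2}.
\end{equation}

Let $\mathcal N_l$ be an $\eta2^{-l}$-net of $\mathcal X$ with $\log|\mathcal N_l|\le C_\delta4^l\log n$. Index the entries of the upper right block by $e$. To each $X'\in\mathcal N_l$ attach the two weight vectors
\[
w_e^\pm=\varphi_l\big(|X'_e|\pm\eta2^{-l}\big).
\]
For a fixed vector $w$ with entries in $[0,3\cdot4^{-l}]$, Bernstein's inequality gives
\[
\Big|\sum_e\Big(\frac{\xi_e}p-1\Big)w_e\Big|\le\eta\sum_ew_e+\frac{6\cdot4^{-l}\rho}{\eta p}
\]
with probability at least $1-2\exp(-\rho)$. Take $\rho=C'_\delta4^l\log n$, with $C'_\delta$ large, and apply a union bound. With probability at least $1-n^{-10}$, all the attached vectors at all levels satisfy
\begin{equation}\label{eq:bern}
\Big|\sum_e\Big(\frac{\xi_e}p-1\Big)w_e^\pm\Big|\le\eta\sum_ew_e^\pm+C_\delta\frac{\log n}p .
\end{equation}

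Now fix $X\in\mathcal X$. At each level, choose a net point within $\eta2^{-l}$ of $X$, and call its vectors $w^{l,\pm}$. Then
\[
w_e^{l,-}\le\varphi_l(|X_e|)\le w_e^{l,+}.
\]
The difference $w_e^{l,+}-w_e^{l,-}$ is at most $8\eta4^{-l}$, and it vanishes unless $|X_e|>2^{-l-1}$. Summing a geometric series gives
\[
\sum_l\big(w_e^{l,+}-w_e^{l,-}\big)\le43\eta X_e^2 .
\]
Sum \eqref{eq:bern} over the $l_0$ levels and use \eqref{eq:layers}. Since there are at most $n^2$ entries, we obtain
\begin{align*}
\frac1p\sum_e\xi_eX_e^2&\le(1+\eta)(1+43\eta)\sum_eX_e^2+C_\delta\frac{\log^2n}p,\\
\frac1p\sum_e\xi_eX_e^2&\ge(1-\eta)(1-43\eta)\sum_eX_e^2-C_\delta\frac{\log^2n}p .
\end{align*}
With $\eta=\delta/50$, these two inequalities imply \eqref{eq:goal}. \qed

\end{document}
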